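\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{LemDef}[Thm]{Lemma and Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\ol[1]{\overline{#1}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\gtr{\gamma_{\mathrm{tr}}}
\begin{document}
\title[Indicators for doubles of symmetric groups]{Non-negativity of almost all higher Frobenius-Schur indicators for Drinfeld doubles of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 20C15, 20C30}
\keywords{Frobenius-Schur indicator, Drinfeld double, symmetric group}
\begin{abstract}
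The higher Frobenius-Schur indicators of the simple modules over the Drinfeld double of $S_n$ are conjectured to be non-negative. We prove this for almost all modules and for all degrees at once: The simple modules having no negative indicator fill a proportion $1-o(1)$ of the regular representation. The main tool is an asymptotic formula for the $m$-th indicator, uniform in all multiples $m$ of a given $d\geq 3$ and valid for permutations with up to $n^{1-2/d-\varepsilon}$ cycles. We also extend Scharf's positive formula for the indicators of $S_n$ to all simple modules of the double when $m$ is a Hall divisor of the exponent, and we reduce the conjecture to permutations in which every cycle length is repeated. The full conjecture is not settled here.
\end{abstract}
\maketitle

\section{Introduction}

A Frobenius-Schur indicator is a sum of character values, and nothing in its definition suggests that it should have a sign. For the symmetric groups it does: Scharf \cite{Scharf} showed that all higher indicators of their representations are non-negative integers. Courter \cite{Courter} conjectured the same for the Drinfeld double $D(S_n)$, whose simple modules are labelled by a permutation $g$ and an irreducible character $\eta$ of its centralizer. The indicators $\nu_m(g,\eta)$ are integers by \cite{IMM}, see also \cite{Etingof}, and $\nu_2(g,\eta)=1$ by \cite{KMM}. For general $m$ the evidence has come from the computer. Courter checked the conjecture for $n\leq 10$, and Schauenburg \cite{Sch} reached $n=18$ on a laptop, with a formula expressing the indicators through the character tables of centralizers.

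How much of the conjecture can be proved for the groups that no computer will reach?

Our first answer is that it holds for almost all modules. Split the regular representation of $D(S_n)$ into isotypic components, and keep those whose simple module has $\nu_m\geq0$ for \emph{every} $m$. The components kept have relative dimension tending to $1$ (Theorem~\ref{thm:plancherel}). One may prefer to count every simple module once, whatever its dimension. Then, for each $m\geq 7$, almost all simple modules have $\nu_m\geq 0$, and the proportion of negative entries in the whole table of indicators tends to $0$ (Theorem~\ref{thm:counting}).

Behind these statements stands a formula for the size of the indicators. Let $I_n^+$ and $I_n^-$ count the even and the odd solutions of $x^m=1$ in $S_n$. Theorem~\ref{thm:asymptotic} says that
\[
\nu_m(g,\eta)\sim\frac{\eta(1)}{|C_{S_n}(g)|}\cdot\frac2{n!}\cdot
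\begin{cases}(I_n^+)^2+(I_n^-)^2&\text{if $g$ is even,}\\ 2I_n^+I_n^-&\text{if $g$ is odd,}\end{cases}
\]
provided that $m$ is a multiple of a fixed $d\geq3$ and $g$ has at most $n^{1-2/d-\varepsilon}$ cycles. The estimate is uniform in $m$, $g$ and $\eta$. Uniformity in $m$ is essential, because $D(S_n)$ has one indicator for each divisor of the exponent of $S_n$, and most of these divisors are enormous.

Estimates cannot do the whole job. If $m$ has no small divisor other than $1$ and $2$, the term we have singled out need not dominate. We therefore also prove two exact results, valid for every $n$. The first establishes the conjecture for \emph{all} simple modules when $m$ is a Hall divisor of the exponent, for example the largest power of $2$ not exceeding $n$. It writes $\nu_m(g,\eta)$ as a sum of multiplicities (Theorem~\ref{thm:hall}). The second shows that a cycle of $g$ whose length occurs only once is never responsible for a negative indicator (Theorem~\ref{thm:reduction}). In particular the conjecture holds, for all $m$, whenever the non-trivial cycles of $g$ have distinct lengths.

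We do fall short of the conjecture itself. The modules that escape us belong to permutations with many cycles, or with many points in cycles of repeated length.

Several ingredients are borrowed. We start from the functions $\gamma_m^z$ of \cite{Sch} and their expansion in characters. The linear characters in Theorem~\ref{thm:hall} are those used by Scharf, see also \cite{AHR}, and comparing solutions of $x^m=z$ inside wreath products is close in spirit to the integrality proofs in \cite{IMM,Etingof}. Counting factorizations in $S_n$ by showing that the two linear characters dominate is the method of Liebeck and Shalev \cite{LiSh} and of M\"uller and Schlage-Puchta \cite{MSP}. The latter authors bounded the mean of $|\chi(x)|$ over the solutions of $x^m=1$ for fixed $m$. Proposition~\ref{prop:mean} is the version of their bound that we need, uniform in $m$ and with the sign of $x$ prescribed. Its proof uses the character bounds of Larsen and Shalev \cite{LaSh}.

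\section{Preliminaries and notation}

Throughout, $G=S_n$ and $m\geq1$. Fixed points count as cycles, and $c(g)$ is the number of cycles of $g$. If $g$ has $a_k$ cycles of length $k$, then
\begin{equation}\label{eq:cent}
|C_G(g)|=\prod_k k^{a_k}a_k!\leq n^{c(g)}.
\end{equation}
For a $g$-invariant set $B$ we regard $g|_B$ as an element of the symmetric group on $B$. We write $o(h)$ for the order of a group element.

Following \cite{Sch}, put
\[
\gamma_m^z(g)=|\{x\in G\mid x^m=(gx)^m=z\}|.
\]
If $x$ is such a solution, then $x$ and $gx$, and hence $g$, commute with $z$. The indicator formula of \cite{KSZ}, in the form given in \cite{IMM}, is
\begin{equation}\label{eq:nu}
\nu_m(g,\eta)=\frac1{|C_G(g)|}\sum_{z\in C_G(g)}\gamma_m^z(g)\eta(z).
\end{equation}
Call a class function \emph{positive} if it is a linear combination of irreducible characters with non-negative real coefficients. The conjecture says that $z\mapsto\gamma_m^z(g)$ is positive on $C_G(g)$. This is known for $g=1$ by \cite{Scharf} and for $m=2$ by \cite{KMM}, and it is trivial for $m=1$. For $G=S_n$ the indicator $\nu_m$ depends only on $\gcd(m,\exp(G))$, see \cite{IMM} or \cite[Thm.~3.2.1]{Courter}.

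We need the following facts about the irreducible characters $\chi$ of $S_n$.

\begin{Lem}\label{lem:known}
Fix $\varepsilon>0$, $0<\theta<1$ and $\delta>0$. There is a constant $K$ such that, for all $n$:
\begin{enumerate}
\item If $x$ has no cycle shorter than $k$, then $|\chi(x)|\leq K\chi(1)^{1/k+\varepsilon}$.
\item If $c(x)\leq n^\theta$, then $|\chi(x)|\leq K\chi(1)^{\theta+\varepsilon}$.
\item $\sum_{\chi(1)>1}\chi(1)^{-\delta}\leq Kn^{-\delta}$.
\end{enumerate}
\end{Lem}
Parts (1) and (2) follow from \cite[Thms.~1.1 and 1.4]{LaSh}, the constant absorbing small $n$; see \cite{TT} for sharper forms. Part (3) is from \cite{LiSh}.

We write $\chi^\lambda$ for the character attached to a partition $\lambda$ of $n$, and $f^\lambda$ for its degree. Let $\ol\lambda$ be $\lambda$ without its first row, and $\ell=n-\lambda_1$. If $\ell\leq\lambda_1$, then
\begin{equation}\label{eq:degree}
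f^\lambda\geq\binom{\lambda_1}{\ell}f^{\ol\lambda}.
\end{equation}
To see this, count the standard tableaux whose first row begins with $1,\dots,\ell$.

\section{Counting formulas}

Fix $z\in G$. An element $x\in C_G(z)$ induces a permutation $\ol x$ of the set of cycles of $z$. The kernel of $x\mapsto\ol x$ consists of the permutations $t$ that act on each cycle $Z$ of $z$ as a power $z^{t_Z}$. We will change $x$ by such elements $t$, and need to know what this does to the cycles of $x$.

\begin{LemDef}\label{lem:lift}
Let $x\in C_G(z)$, and let $v$ be a cycle of $\ol x$, made up of $|v|$ cycles of $z$ of length $k$. Let $O_v$ be their union. There is a unique $h_v(x)\in\Z/k$ with $x^{|v|}=z^{h_v(x)}$ on $O_v$. Moreover:
\begin{enumerate}
\item $h_v(xt)=h_v(x)+\sum_{Z\in v}t_Z$.
\item The cycles of $x$ in $O_v$ have length $|v|\,o(h_v(x))$. There are $k/o(h_v(x))$ of them, and $z$ permutes them cyclically.
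\item $x^m=z$ on $O_v$ if and only if $|v|$ divides $m$ and $\frac m{|v|}h_v(x)=1$ in $\Z/k$.
\end{enumerate}
\end{LemDef}
\begin{proof}
The permutation $x^{|v|}$ preserves each $Z\in v$ and commutes with $z$, so it is a power of $z$ on $Z$. The exponent is the same for all $Z\in v$, since $x$ permutes these cycles transitively. Going once around $v$ with $xt$ in place of $x$ picks up each factor $z^{t_Z}$ once, which is (1). Parts (2) and (3) follow from the definition.
\end{proof}

The centralizer of $x$ is a product of wreath products $C_l\wr S_{a_l}$. Let $\omega_x$ be its linear character that is trivial on the groups $S_{a_l}$ and sends each $l$-cycle of $x$ to $e^{2\pi i/l}$. Let $\Pi$ be a set of primes. We say that $m$ is \emph{$\Pi$-full} if it is a $\Pi$-number divisible by the order of every $\Pi$-element of $G$. The Hall divisors of $\exp(G)$ are of this kind. Put
\[
X_\Pi(g)=\{x\in G\mid x\text{ and }gx\text{ are $\Pi$-elements}\}.
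\]

\begin{Prop}\label{prop:hall}
If $m$ is $\Pi$-full and $z\in C_G(g)$, then
\[
\gamma_m^z(g)=\sum_{x\in X_\Pi(g)\cap C_G(z)}\omega_x(z).
\]
\end{Prop}
\begin{proof}
Suppose first that $z$ is a $\Pi'$-element, and let $w$ be the power of $z$ with $w^m=z$. Then $x^m=z$ if and only if $xw^{-1}$ is a $\Pi$-element commuting with $z$, and similarly for $gx$. Thus $\gamma_m^z(g)=|X_\Pi(g)\cap C_G(z)|$. Every term $\omega_x(z)$ equals $1$, because the order of $\omega_x$ is a $\Pi$-number.

Now suppose that $z$ is not a $\Pi'$-element. Then $z$ is not an $m$-th power, and we have to show that the sum vanishes. We first compute $\omega_x(z)$, which is a product of one factor for each set $O_v$. In the notation of Lemma~\ref{lem:lift}, let $o=o(h_v(x))$, write $h_v(x)=\frac ko h'$, and let $h'h''\equiv1\pmod o$. On $O_v$ we have $z^{k/o}=x^{|v|h''}$. By Lemma~\ref{lem:lift}(2) the factor is therefore $e^{2\pi ih''/o}$. As $h_v(x)$ runs through the elements of order $o$, this factor runs through the primitive $o$-th roots of unity.

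Choose a cycle $Z$ of $z$ whose length $k$ has $\Pi$-part $k_\Pi>1$. Let $T$ be the subgroup of order $k_\Pi$ generated by a power of this single cycle. An element $x\in C_G(z)$ is a $\Pi$-element if and only if all $|v|$ and all $o(h_v(x))$ are $\Pi$-numbers. By Lemma~\ref{lem:lift}(1), applied to $x$ and to $gx$, the set $X_\Pi(g)\cap C_G(z)$ is therefore a union of cosets $xT$. On such a coset only the factor of $\omega_x(z)$ belonging to the cycle $v\ni Z$ varies. There $h_v$ runs through the subgroup of order $k_\Pi$ of $\Z/k$, so the factor runs through all $k_\Pi$-th roots of unity. Each coset contributes $0$.
\end{proof}

Call a cycle of $g$ \emph{single} if no other cycle of $g$ has the same length. Let $\gtr^z(g)$ count those solutions of $x^m=(gx)^m=z$ for which $\langle g,x\rangle$ is transitive. It is a class function of $z\in C_G(g)$.

\begin{Prop}\label{prop:single}
If $g$ has a single cycle, then $z\mapsto\gtr^z(g)$ is positive, for every $m$.
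\end{Prop}
\begin{proof}
Let $X$ be the set of $x$ such that $x^m=(gx)^m=1$ and $\langle g,x\rangle$ is transitive. For $x\in X$ the group $C_G(g,x)$ acts semiregularly and preserves the single cycle, so it is cyclic. Call a prime $p$ \emph{forbidden} for $x$ if $x$ or $gx$ has a cycle, of length $l$ say, such that either $p$ divides $m/l$, or an element of order $p$ of $C_G(g,x)$ maps this cycle to itself. The elements of $C_G(g,x)$ whose order has no forbidden prime factor form a subgroup $H_x$. We claim that
\begin{equation}\label{eq:single}
\gtr^z(g)=|\{x\in X\mid z\in H_x\}|\qquad(z\in C_G(g)).
\end{equation}
This suffices, since the sum of any character over a subgroup is non-negative.

Both sides of \eqref{eq:single} vanish unless all cycles of $z$ have the same length $k$, so assume that they do. For $x\in C_G(z)$, the orbit of $\langle g,x\rangle$ containing the single cycle is preserved by $z$. Hence $\langle g,x\rangle$ is transitive if and only if $\langle\ol g,\ol x\rangle$ is. Fix $\ol x$ with this property; we compare the contributions of its lifts to the two sides.

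Form a bipartite graph whose black vertices are the cycles of $\ol x$, whose white vertices are the cycles of $\ol g\,\ol x$, and whose edges are the cycles of $z$. It is connected. For a lift $x$ let $h_v$ be $h_v(x)$ or $h_v(gx)$, according to the colour of $v$. By Lemma~\ref{lem:lift}, neither side of \eqref{eq:single} receives a contribution unless
\begin{equation}\label{eq:coprime}
|v|\text{ divides }m\quad\text{and}\quad\gcd(k,m/|v|)=1\qquad\text{for all }v.
\end{equation}
Assume \eqref{eq:coprime}. The left side then counts the lifts with $h_v=(m/|v|)^{-1}$ for all $v$. The right side counts the lifts with $h_v=0$ for all $v$, because this says that $\langle z\rangle$ permutes the cycles of $x$ and of $gx$ freely.

Replacing $x$ by $xt$ adds $\sum_{Z\in v}t_Z$ to $h_v$. Since the graph is connected, we can add in this way any vector whose black entries and white entries have the same sum; solve for the $t_Z$ along a spanning tree. Write $m=m_1m_2$, where $m_2$ is the largest divisor of $m$ coprime to $k$. By \eqref{eq:coprime}, $m_1$ divides each $|v|$, and
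\[
(m/|v|)^{-1}=\frac{|v|}{m_1}\,m_2^{-1}\quad\text{in }\Z/k.
\]
The lengths $|v|$ add up to $n/k$ in either colour, so this vector has equal black and white sums. A suitable map $x\mapsto xt$ is thus a bijection between the two sets of lifts.
\end{proof}

\section{Exact results on the indicators}

We can now give the two statements that hold for every $n$.

\begin{Thm}\label{thm:hall}
Let $m$ be $\Pi$-full, for instance a Hall divisor of $\exp(S_n)$. Then every simple $D(S_n)$-module has non-negative $m$-th indicator. More precisely,
\[
\nu_m(g,\eta)=\sum_{x}\bigl\langle\eta|_{C_G(g,x)},\ \ol{\omega_x}|_{C_G(g,x)}\bigr\rangle,
\]
where $x$ runs through representatives of the orbits of $C_G(g)$ acting on $X_\Pi(g)$ by conjugation.
\end{Thm}
\begin{proof}
Insert Proposition~\ref{prop:hall} in \eqref{eq:nu} and exchange the sums. The orbit of $x$ has $|C_G(g)|/|C_G(g,x)|$ elements, all making the same contribution.
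\end{proof}

For $g=1$ this is Scharf's formula. Next, let $R(g)$ be the union of the cycles of $g$ that are not single, and put $r(g)=|R(g)|$.

\begin{Thm}\label{thm:reduction}
Fix $m$ and $g$. Suppose that for every $g$-invariant subset $B\subseteq R(g)$, all the indicators $\nu_m(g|_B,\,\cdot\,)$ are non-negative. Then $\nu_m(g,\eta)\geq0$ for all $\eta$.
\end{Thm}
\begin{proof}
For a solution of $x^m=(gx)^m$, let $O_1,\dots,O_j$ be the orbits of $\langle g,x\rangle$ that contain a single cycle of $g$, and let $B\subseteq R(g)$ be the union of the other orbits. Sort the solutions according to these data. For fixed data, $z=x^m$ lies in the subgroup
\[
H=C(g|_B)\times C(g|_{O_1})\times\dots\times C(g|_{O_j})\leq C_G(g),
\]
each centralizer being taken in the appropriate symmetric group. The number of solutions with a given $z\in H$ is
\[
\gamma_m^{z|_B}(g|_B)\prod_i\gtr^{z|_{O_i}}(g|_{O_i}).
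\]
By the hypothesis and Proposition~\ref{prop:single}, this is a positive class function on $H$. As $\eta|_H$ is a character, its contribution to \eqref{eq:nu} is non-negative.
\end{proof}

A minimal counterexample to the conjecture therefore has no single cycle.

\begin{Cor}\label{cor:exact}
We have $\nu_m(g,\eta)\geq0$ for all $\eta$ in each of the following cases:
\begin{enumerate}
\item The non-trivial cycles of $g$ have pairwise distinct lengths.
\item $m$ has no divisor $d$ with $3\leq d\leq r(g)$.
\item For each prime $p$ dividing $m$, the $p$-part of $m$ exceeds $r(g)/p$.
\end{enumerate}
\end{Cor}
\begin{proof}
We check the hypothesis of Theorem~\ref{thm:reduction}. In case (1), $g|_B$ is the identity, and Scharf's theorem applies. In case (2), the greatest common divisor of $m$ and $\exp(S_{|B|})$ is $1$ or $2$. In case (3), $m$ is $\Pi$-full for $S_{|B|}$, with $\Pi$ the set of its prime divisors.
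\end{proof}

\begin{Rem}
In the same way, the computations of \cite{Sch} now prove the conjecture for every $n$, every $m$, and every $g$ with $r(g)\leq18$. Nothing below depends on these computations.
\end{Rem}

\section{Permutations of order dividing $m$}

In this section and the next we fix $d\geq3$, assume that $d$ divides $m$, and put
\[
\beta=1-\frac2d>0.
\]
The letter $K$ denotes constants $\geq1$, not always the same. They may depend on $d$ and on auxiliary exponents, but \emph{never on $m$ or $n$}. The same goes for all $O$- and $o$-terms.

For a sign $\sigma$, let $\Omega_n^\sigma$ be the set of $x\in S_n$ with $x^m=1$ and $\sgn x=\sigma$. Put $I_n^\sigma=|\Omega_n^\sigma|$ and $I_n=I_n^++I_n^-$, with $I_0=I_0^+=1$. Probabilities and means refer to a uniformly distributed element $x$ of a non-empty set $\Omega_n^\sigma$, and $a_k$ is the number of $k$-cycles of $x$.

We know next to nothing about the divisors of $m$. The one divisor $d$ is nevertheless enough to make shorter cycles scarce.

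\begin{Lem}\label{lem:short}
Let $S\subseteq\{1,\dots,d-1\}$, and let $b_k\geq0$ for $k\in S$. Then
\[
\mathbb P(a_k=b_k\text{ for all }k\in S)\leq K\prod_{k\in S}\frac{n^{kb_k/d}}{b_k!}.
\]
\end{Lem}
\begin{proof}
Write $b_k=2dj_k+b_k'$ with $0\leq b_k'<2d$. In a cycle type with $a_k=b_k$ for $k\in S$, replace $2dj_k$ cycles of length $k$ by $2kj_k$ cycles of length $d$, for each $k\in S$. This is an injective map on the cycle types in question. It preserves the sign and the condition $x^m=1$. Let $j=\sum_k2kj_k$. The size of the old conjugacy class, divided by that of the new one, is
\[
d^j\frac{(a_d+j)!}{a_d!}\prod_{k\in S}\frac{b_k'!}{k^{2dj_k}\,b_k!}\leq n^j\prod_{k\in S}\frac{(2d)!}{b_k!},
\]
since $d(a_d+j)\leq n$. Finally $j\leq\sum_kkb_k/d$.
\end{proof}

Let $J_s$ be the mean number of $x$-invariant subsets of size $s$.

\begin{Lem}\label{lem:subsets}
For $1\leq s\leq n$ we have $J_s\leq K^s(n/s)^{s/d}$.
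\end{Lem}
\begin{proof}
Put $u=(s/n)^{1/d}\leq1$. The number of invariant subsets of size $s$ is at most $u^{-s}\prod_k(1+u^k)^{a_k}$. The factors with $k\geq d$ contribute at most $\exp(nu^d)=e^s$. By H\"older's inequality it remains to show that $\E(1+u^k)^{da_k}\leq K^s$ for each $k<d$.

Put $\rho=n^{k/d}$ and $L=2^{d+1}e$. If $a_k\leq L\rho$, then
\[
(1+u^k)^{da_k}\leq\exp(dL\rho u^k)=\exp(dLs^{k/d})\leq e^{dLs}.
\]
By Lemma~\ref{lem:short}, the values $b>L\rho$ of $a_k$ contribute at most
\[
K\sum_{b>L\rho}\frac{2^{db}\rho^b}{b!}\leq K\sum_{b>L\rho}\Bigl(\frac{2^de\rho}b\Bigr)^b\leq K\sum_{b\geq1}2^{-b}.\qedhere
\]
\end{proof}

Our main term and its sign-free companion are
\[
M_m(g)=\frac2{n!}\sum_{\sigma=\pm}I_n^\sigma I_n^{\sigma\sgn g}\qquad\text{and}\qquad T_n=\frac{I_n^2}{n!}.
\]
Clearly $M_m(g)\leq2T_n$. There is no useful inequality in the other direction, as one of $I_n^+$, $I_n^-$ can be much smaller than the other. The next lemma takes its place.

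\begin{Lem}\label{lem:growth}
Suppose that $m$ is even or that $g$ is an even permutation. Then
\[
M_m(g)\geq(n^\beta/K)^s\,T_{n-s}\qquad\text{for }2\leq s\leq n.
\]
\end{Lem}
\begin{proof}
Call a sign admissible if it is $+$ or if $m$ is even. For an admissible sign $\tau$, the set $\Omega_s^\tau$ contains a conjugacy class with $j=\lfloor(s-2)/d\rfloor$ cycles of length $d$, at most one transposition, and otherwise fixed points. Hence
\[
I_s^\tau\geq\frac{s!}{d^jj!\,(d+1)!}\geq K^{-s}s^{s(1-1/d)}.
\]
Let $\sigma$ be admissible. Counting the elements of $\Omega_n^\sigma$ together with an invariant subset of size $s$ gives
\[
J_sI_n^\sigma=\binom ns\sum_\tau I_s^\tau I_{n-s}^{\sigma\tau}\geq\Bigl(\frac ns\Bigr)^sK^{-s}s^{s(1-1/d)}I_{n-s}.
\]
By Lemma~\ref{lem:subsets} we get $I_n^\sigma\geq K^{-s}n^{s(1-1/d)}I_{n-s}$. Apply this to $\sigma=+$ and to $\sigma=\sgn g$, and use $n!\leq n^s(n-s)!$.
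\end{proof}

\section{Estimating indicators through characters}

\begin{Prop}\label{prop:mean}
For every $\varepsilon>0$ there is a constant $L=L(d,\varepsilon)$ such that
\[
\E|\chi(x)|\leq L\,\chi(1)^{1/d+\varepsilon}
\]
for all multiples $m$ of $d$, all $n$, both signs, and all $\chi\in\Irr(S_n)$.
\end{Prop}
\begin{proof}
We may assume $\alpha:=1/d+\varepsilon\leq1$. Let $A(\lambda)$ be the maximum of $\E|\chi^\lambda(x)|$ over the signs that occur. Conjugating $\lambda$ changes neither $A(\lambda)$ nor $f^\lambda$, so assume $\lambda_1\geq\lambda_1'$. Put $\ell=n-\lambda_1$; the case $\ell=0$ is trivial. We will choose a constant $R\geq12$ and then a constant $n_0$. With $L=n_0!$ the claim is clear for $n\leq n_0$, and we proceed by induction on $n$.

\emph{Case 1: $1\leq\ell\leq n/R$.} Expanding the Jacobi-Trudi determinant \cite[I.3, I.5]{Mac} along its first row gives $s_\lambda=\sum_j(-1)^jh_{\lambda_1+j}\,s_{\ol\lambda/(1^j)}$, that is,
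\[
\chi^\lambda(x)=\sum_\mu(-1)^{\ell-|\mu|}\sum_{B}\chi^\mu(x|_B).
\]
Here $\mu$ runs through the at most $2^\ell$ partitions for which $\ol\lambda/\mu$ is a vertical strip, and $B$ through the $x$-invariant subsets of size $|\mu|$. Given that $B$ is invariant, and given $x$ outside $B$, the restriction $x|_B$ is uniformly distributed on one of the sets $\Omega_{|\mu|}^\pm$. Thus $A(\lambda)\leq\sum_\mu J_{|\mu|}A(\mu)$, taking for $J_s$ its larger value over the two signs.

The function $(n/s)^s$ increases for $s\leq n/e$, and $f^\mu\leq f^{\ol\lambda}$. Lemma~\ref{lem:subsets} and the induction hypothesis therefore give
\[
A(\lambda)\leq L\,(2K)^\ell(n/\ell)^{\ell/d}(f^{\ol\lambda})^\alpha,
\]
where $K$ is the constant of that lemma. By \eqref{eq:degree}, $f^\lambda\geq(n/2\ell)^\ell f^{\ol\lambda}$. So
\[
A(\lambda)\leq L\,(f^\lambda)^\alpha\bigl(4K(\ell/n)^\varepsilon\bigr)^\ell,
\]
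which is enough once we choose $R$ with $R^\varepsilon\geq4K$.

\emph{Case 2: $\ell>n/R$.} Here $f^\lambda$ is exponentially large. If $\lambda_1\leq n/6$, all hook lengths are at most $n/3$, and $f^\lambda\geq(3/e)^n$. Otherwise put $j=\lfloor n/R\rfloor\leq\lambda_1/2$. The diagram $\lambda$ contains a diagram made of its first row and $j$ further boxes, so $f^\lambda\geq\binom{\lambda_1}j\geq2^j$ by \eqref{eq:degree}. It is thus enough to prove
\begin{equation}\label{eq:large}
\E|\chi^\lambda(x)|\leq e^{o(n)}(f^\lambda)^{1/d+\varepsilon/2},
\end{equation}
and then to take $n_0$ large.

Write $x=x_1\cdots x_{d-1}x_d$, where $x_k$ consists of the $k$-cycles of $x$ for $k<d$, and $x_d$ of all remaining cycles. Let $H$ be the corresponding Young subgroup. The number of irreducible constituents of $\chi^\lambda|_H$, counted with multiplicity, is at most
\[
\langle\chi^\lambda|_H,\chi^\lambda|_H\rangle\leq[G:H]\leq\prod_{k<d}\binom n{ka_k}.
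\]
Each constituent is a product of characters $\psi_1,\dots,\psi_d$ with $\prod_k\psi_k(1)\leq f^\lambda$. Lemma~\ref{lem:known}(1) gives $|\psi_k(x_k)|\leq K\psi_k(1)^{1/k+\varepsilon/2}$. For $k<d$ we also have $\psi_k(1)\leq\sqrt{(ka_k)!}\leq n^{ka_k/2}$, whence $\psi_k(1)^{1/k-1/d}\leq n^{a_k(1-k/d)/2}$. Altogether,
\[
|\chi^\lambda(x)|\leq K(f^\lambda)^{1/d+\varepsilon/2}\prod_{k<d}\binom n{ka_k}n^{a_k(1-k/d)/2}.
\]
By Lemma~\ref{lem:short}, the mean of the last product is at most
\[
K\prod_{k<d}\ \sum_{0\leq b\leq n/k}\binom n{kb}\frac{n^{b(1+k/d)/2}}{b!}.
\]
For $b\geq1$ the summand is at most
\[
\Bigl((en/b)^{k+1}n^{-(1-k/d)/2}\Bigr)^b\leq\Bigl((en/b)^dn^{-1/(2d)}\Bigr)^b.
\]
This is at most $1$ if $b\geq en^{1-1/(2d^2)}$, and at most $(en)^{db}=e^{o(n)}$ otherwise. So \eqref{eq:large} holds.
\end{proof}

We use this first for the term $z=1$ of the indicator formula.

\begin{Prop}\label{prop:identity}
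For all $g\in S_n$ we have
\begin{equation}\label{eq:crude}
\gamma_m^1(g)\leq Kn^{c(g)/2}\,T_n.
\end{equation}
For $0<\theta<\beta$ there is $\delta>0$ such that
\begin{equation}\label{eq:fine}
\gamma_m^1(g)=\bigl(1+O(n^{-\delta})\bigr)M_m(g)\qquad\text{if }c(g)\leq n^\theta.
\end{equation}
\end{Prop}
\begin{proof}
Assume $n\geq2$, and put $\phi^\sigma(\chi)=\sum_{x\in\Omega_n^\sigma}\chi(x)$. We apply the class multiplication formula as in \cite[\S3]{Sch}, but keep the signs apart. With $\tau=\sigma\sgn g$, the number of $x\in\Omega_n^\sigma$ such that $gx\in\Omega_n^\tau$ is
\[
\frac1{n!}\sum_{\chi\in\Irr(G)}\frac{\phi^\sigma(\chi)\phi^\tau(\chi)\chi(g)}{\chi(1)}.
\]
The two linear characters contribute $2I_n^\sigma I_n^\tau/n!$. By Proposition~\ref{prop:mean}, the others contribute at most
\[
\frac{I_n^\sigma I_n^\tau}{n!}\,L^2\sum_{\chi(1)>1}\chi(1)^{-\beta+2\varepsilon}|\chi(g)|
\]
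in absolute value. Now sum over $\sigma$. For \eqref{eq:crude}, take $2\varepsilon<\beta$ and use $|\chi(g)|^2\leq|C_G(g)|\leq n^{c(g)}$ together with Lemma~\ref{lem:known}(3). For \eqref{eq:fine}, take $3\varepsilon<\beta-\theta$ and use Lemma~\ref{lem:known}(2) and (3).
\end{proof}

\begin{Thm}\label{thm:asymptotic}
Let $d\geq3$ and $0<\theta<1-2/d$. There is $\delta>0$ such that
\[
\nu_m(g,\eta)=\bigl(1+O(n^{-\delta})\bigr)\frac{\eta(1)}{|C_G(g)|}\,M_m(g),
\]
uniformly for all multiples $m$ of $d$, all $g\in S_n$ with at most $n^\theta$ cycles, and all $\eta\in\Irr(C_G(g))$.

In particular, for $n\geq n_0(d,\theta)$ these indicators are strictly positive, unless $m$ and $g$ are both odd, in which case they vanish.
\end{Thm}
\begin{proof}
If $m$ is odd, $x^m=(gx)^m$ forces $g$ to be even. So both sides vanish when $m$ and $g$ are odd. In all other cases Lemma~\ref{lem:growth} applies, and $M_m(g)>0$. By \eqref{eq:nu} and \eqref{eq:fine} it suffices to show that
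\begin{equation}\label{eq:goal}
\sum_{z\neq1}\gamma_m^z(g)=O(n^{-\delta})M_m(g)
\end{equation}
for some $\delta>0$. Choose $\theta_1$ with $\theta<\theta_1<\beta$, write $c=c(g)$, and let $n$ be large. We sort the elements $z\neq1$ of $C_G(g)$ by the number $s\geq2$ of points they move.

Suppose $s\leq n^{\theta_1}$. The set $B$ of moved points is invariant under $g$ and under every solution $x$. Writing $B'$ for its complement, we get
\[
\gamma_m^z(g)=\gamma_m^1(g|_{B'})\,\gamma_m^{z|_B}(g|_B).
\]
Since $c\leq(n-s)^{\theta_1}$, the first factor is at most $KT_{n-s}$, by \eqref{eq:fine} with $\theta_1$ in place of $\theta$. For fixed $B$ the second factors add up to at most $s!$, the total number of permutations of $B$. The set $B$ is a union of at most $s$ cycles of $g$, which leaves at most $\binom{c+s}s$ possibilities. By Lemma~\ref{lem:growth}, the contribution of all $z$ with this value of $s$ is at most
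\[
K(c+s)^sT_{n-s}\leq\bigl(Kn^{\theta_1-\beta}\bigr)^sM_m(g).
\]
The sum over $s\geq2$ is $O(n^{2(\theta_1-\beta)})M_m(g)$.

Suppose $s>n^{\theta_1}$. Then $z$ has $n'\leq n-s/2$ cycles. If $x^m=(gx)^m=z$, the induced permutations of these cycles satisfy $\ol x^m=(\ol g\,\ol x)^m=1$. Each $\ol x$ has at most $2^s$ lifts, since the number of lifts is the product of the cycle lengths of $z$. Also $c(\ol g)\leq c$. Thus \eqref{eq:crude} and Lemma~\ref{lem:growth} give
\[
\gamma_m^z(g)\leq K2^sn^{c/2}T_{n'}\leq n^{c/2}\bigl(Kn^{-\beta/2}\bigr)^sM_m(g).
\]
By \eqref{eq:cent} there are at most $n^c$ elements $z$. Their total contribution is at most
\[
n^{3c/2}\bigl(Kn^{-\beta/2}\bigr)^{n^{\theta_1}}M_m(g).
\]
As $c\leq n^\theta$ and $\theta<\theta_1$, the factor in front of $M_m(g)$ tends to $0$ faster than any power of $n$. This proves \eqref{eq:goal}.
\end{proof}

\section{Almost all modules}

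Theorem~\ref{thm:asymptotic} needs a small divisor of $m$ other than $1$ and $2$, while Corollary~\ref{cor:exact}(2) needs that there be none. Together they cover every $m$.

\begin{Prop}\label{prop:allm}
For every $D$ there is $n_1(D)$ with the following property. If $n\geq n_1(D)$, and $g\in S_n$ satisfies $c(g)\leq n^{1/4}$ and $r(g)\leq D$, then $\nu_m(g,\eta)\geq0$ for all $m$ and all $\eta$.
\end{Prop}
\begin{proof}
If $m$ has a divisor $d$ with $3\leq d\leq D$, apply Theorem~\ref{thm:asymptotic} with $\theta=1/4$. This is allowed because $1/4<1/3\leq1-2/d$, and only finitely many $d$ occur. Otherwise apply Corollary~\ref{cor:exact}(2).
\end{proof}

\begin{Thm}\label{thm:plancherel}
Let $\mathcal P_n$ be the set of isomorphism classes of simple $D(S_n)$-modules $V$ such that $\nu_m(V)\geq0$ for every $m\geq1$. Then
\[
\lim_{n\to\infty}\frac1{\dim D(S_n)}\sum_{V\in\mathcal P_n}(\dim V)^2=1.
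\]
\end{Thm}
\begin{proof}
The module attached to $(g,\eta)$ has dimension $|g^G|\eta(1)$. The squares of these dimensions, for fixed $g$, add up to $|g^G|\,|G|$, and $\dim D(G)=|G|^2$. So it suffices to show that, for a uniformly random $g\in S_n$, all modules attached to $g$ lie in $\mathcal P_n$ with probability tending to $1$.

The mean of $c(g)$ is at most $1+\log n$, so $c(g)\leq n^{1/4}$ with probability tending to $1$. Let $a_k$ now count the $k$-cycles of $g$. The means of $ka_k$ and of $\binom{a_k}2$ are at most $1$ and $1/(2k^2)$. Fix an integer $N$. If $r(g)>N^2$, then either some length $k>N$ is repeated, or $\sum_{k\leq N}ka_k>N^2$. Hence
\[
\mathbb P\bigl(r(g)>N^2\bigr)\leq\sum_{k>N}\frac1{2k^2}+\frac N{N^2}\leq\frac2N.
\]
By Proposition~\ref{prop:allm}, the lower limit of the probability in question is at least $1-2/N$, for every $N$.
\end{proof}

If all simple modules are given the same weight, the typical permutation has many more cycles, though still few enough for Theorem~\ref{thm:asymptotic}.

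\begin{Lem}\label{lem:cycles}
For every $\varepsilon>0$, the mean of $c(g)$ over the isomorphism classes $(g,\eta)$ of simple $D(S_n)$-modules is $O(n^{2/3+\varepsilon})$.
\end{Lem}
\begin{proof}
The irreducible characters of $C_k\wr S_a$ correspond to $k$-tuples of partitions of total size $a$. Counting simple modules with weight $q^nu^{c(g)}$ therefore gives the series
\[
\prod_{k,i\geq1}(1-u^iq^{ki})^{-k}.
\]
Let $N_n$ be the number of simple modules. It is non-decreasing in $n$, because of the factor $(1-q)^{-1}$ at $u=1$. Logarithmic differentiation in $q$ and in $u$ gives
\[
nN_n=\sum_{t=1}^nb_tN_{n-t},\qquad\sum_{(g,\eta)}c(g)=\sum_{t=1}^ne_tN_{n-t},
\]
where $b_t=\sum_{ijk=t}k^2i\geq t^2$ and $e_t=\sum_{ijk=t}ki=O(t^{1+\varepsilon})$. In the second sum, the terms with $t\leq n^{1/3}$ contribute $O(n^{(2+\varepsilon)/3})N_n$. For $t>n^{1/3}$ we have $e_t=O(n^{(\varepsilon-1)/3})b_t$, assuming $\varepsilon<1$. By the first identity, these terms also contribute $O(n^{(2+\varepsilon)/3})N_n$.
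\end{proof}

\begin{Thm}\label{thm:counting}
Fix $d\geq7$. All but a proportion $o(1)$ of the simple $D(S_n)$-modules satisfy $\nu_m\geq0$ for every multiple $m$ of $d$, and $\nu_m>0$ for every even such $m$.

Consequently, in the table whose rows are the simple $D(S_n)$-modules and whose columns are the divisors of $\exp(S_n)$, the proportion of negative entries tends to $0$.
\end{Thm}
\begin{proof}
We have $2/3<7/10<5/7\leq1-2/d$. By Lemma~\ref{lem:cycles} and Markov's inequality, almost all simple modules have $c(g)\leq n^{7/10}$. Theorem~\ref{thm:asymptotic} applies to them.

For the second statement take $j$ distinct primes $p\geq7$, and let $n$ be large. The proportion of divisors of $\exp(S_n)$ divisible by none of these primes is at most $2^{-j}$. In all other columns, negative entries are confined to a proportion $o(1)$ of the rows. Now let $j$ grow.
\end{proof}

\begin{Rem}
It is easy to say where the exact arguments stop. In Proposition~\ref{prop:hall} we multiplied $x$ by a power of one cycle of $z$. For general $m$ this may destroy the condition $(gx)^m=1$, and the sum of roots of unity is left incomplete. In Proposition~\ref{prop:single}, the elements of $C_G(g,x)$ that have to be counted formed a subgroup because $C_G(g,x)$ was cyclic. Without a single cycle they need not do so. The smallest even degree for which our results do not reach almost all modules in the sense of Theorem~\ref{thm:counting} is $m=4$.
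\end{Rem}

\end{document}
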